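\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbb K}
\newcommand{\RR}{\mathcal R}
\newcommand{\PP}{\mathcal P}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\sN}{\mathsf N}
\newcommand{\sE}{\mathsf E}
\newcommand{\sS}{\mathsf S}
\newcommand{\sW}{\mathsf W}

\title[A short proof of the network parameterization]
{A short proof of the network parameterization of the Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Talaska and Williams proved that each point of the Grassmannian, over any
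field, is represented by exactly one weighted network coming from a
Go-diagram. They also showed that the points with a given diagram form a
Deodhar component, and described that component by Pl\"ucker coordinates.

We prove all three statements using only elementary linear algebra. The
path sums of the network are triangular in its weights, which gives
existence and uniqueness at once. Two linear relations at each box then
match the network with the Marsh--Rietsch product of matrices. Deodhar's
decomposition of the Grassmannian, an input to the original proof, is a
consequence of this one.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Postnikov \cite{Pos} parameterized each cell of the totally non-negative
Grassmannian by counting weighted paths in a planar network drawn on a
Young diagram. Talaska and Williams \cite{TW} extended his construction to
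the whole Grassmannian $Gr_{k,n}$ over a field $\K$. Their networks may
have crossings, and are built from the \emph{Go-diagrams} of Kodama and
Williams \cite{KW}, which are fillings of Young diagrams by pluses, white
stones and black stones. The role of the cells is played by the components
of Deodhar's decomposition \cite{D1,D2}.

The networks are easy to define, so one may ask for an equally elementary
reason why they parameterize the Grassmannian. We give one here. The
result to be proved is the following; the precise statements are
Theorems \ref{th:main}, \ref{th:MR} and \ref{th:plucker}.

\begin{theorem*}[Talaska--Williams]
The following hold over every field $\K$.
\begin{itemize}
\item Each point of $Gr_{k,n}$ is the row span of the weight matrix of
exactly one weighted Go-diagram. An explicit recursion computes the
diagram and its weights from a matrix representative or from the
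Pl\"ucker coordinates.
\item The points with a given Go-diagram $D$ form the Deodhar component
indexed by $D$. The weights identify it with $(\K^*)^a\times\K^c$, where
$D$ has $a$ pluses and $c$ black stones.
\item Inside its Schubert cell, this component is defined by the vanishing
of one Pl\"ucker coordinate for each white stone and the nonvanishing of
one for each plus.
\end{itemize}
\end{theorem*}

The main idea is already visible for the two diagrams of
\cite[Example 1.1]{TW}.

\begin{example}
Consider the point of $Gr_{2,4}$ and the diagrams
\[
A=\begin{pmatrix}1&0&-X_{13}&-X_{14}\\0&1&X_{23}&X_{24}\end{pmatrix},
\qquad
D_1=\begin{array}{|c|c|}\hline +&+\\ \hline +&+\\ \hline\end{array}\,,
\qquad
D_2=\begin{array}{|c|c|}\hline \bullet&+\\ \hline +&\circ\\ \hline\end{array}\,,
\]
where $X_{13}X_{24}\ne0$. Call the weights of the top row $z_{14},z_{13}$
and those of the bottom row $z_{24},z_{23}$. The network of $D_1$
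represents $A$ when
\[
X_{23}=z_{23},\quad X_{24}=z_{23}z_{24},\quad X_{13}=z_{13},\quad
X_{14}=z_{13}z_{14}+z_{13}z_{24}.
\]
Each equation determines one new weight, and the diagram can be chosen
while we solve. If $X_{23}\ne0$, the first three weights are nonzero, and
the last box gets a plus or a white stone according as $z_{14}\neq0$ or
$z_{14}=0$. If $X_{23}=0$, the first box gets a white stone, and the other
equations become $X_{24}=z_{24}$, $X_{13}=z_{13}$ and
$X_{14}=z_{13}z_{14}$. The definition of a Go-diagram now forces a black
stone in the last box, and we obtain $D_2$.
\end{example}

The proof in \cite{TW} starts from Deodhar's decomposition of the flag
variety and its parameterization by Marsh and Rietsch \cite{MR}. It
expands the entries of the Marsh--Rietsch matrices over ``pseudopaths'',
using a bijection with routes in a second network. It then row reduces,
cancels terms among concatenations of pseudopaths, and compares signs.
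The description by Pl\"ucker coordinates rests in addition on formulas
from \cite{KW}. None of these steps or results is used below. The first
statement of the theorem follows from the triangularity seen in the
example. For the second, we write the row span of the weight matrix as the
kernel of a linear map, and check one box at a time that this map kills
the Marsh--Rietsch vectors. For the third, we locate the last nonzero
entry of each of those vectors.

These tools have precedents. Recovering weights box by box is close to
Postnikov's treatment of Le-diagrams \cite[Section 6]{Pos}, and to
Cauchon's deleting derivations algorithm \cite{Cau} as interpreted through
paths by Casteels \cite{Cas}. A recursion of this kind, using other
minors, is deduced from the theorem in \cite[Remark 7.11]{TW}. Linear
relations at the vertices of a network underlie Lam's relation space
\cite[Section 14]{Lam} and the edge vectors of Abenda and Grinevich
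\cite{AG}; the vectors in Section \ref{sec:relations} are a variant of the
latter. Our labels are those of the usual pipe dream of a Go-diagram.
Marcott \cite{Mar} describes the relevant Pl\"ucker coordinates through
this pipe dream, and Singh \cite{Si} builds on it a different
parameterization of the same components. For diagrams without black
stones, Karpman \cite{Kar} matches the Marsh--Rietsch parameterizations
with bridge graphs. The change of variables in Section \ref{sec:compare}
turns out to be that of \cite{TW}, and the last paragraph of the proof of
Theorem \ref{th:plucker} is their argument.

Section \ref{sec:background} fixes notation. Section \ref{sec:main}
defines the networks and proves that they parameterize the Grassmannian.
Section \ref{sec:deodhar} identifies the pieces with Deodhar components,
and Section \ref{sec:plucker} finds their equations. Results in \cite{TW}
are numbered as in the arXiv version.

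\section{Background on Schubert cells and Young diagrams}
\label{sec:background}

\subsection{Coordinates on a Schubert cell}
Let $e_1,\dots,e_n$ be the standard basis of $\K^n$, and write
$[n]=\{1,\dots,n\}$. We represent a point $A\in Gr_{k,n}$ by any
$k\times n$ matrix with row span $A$, and write $\Delta_J(A)$ for the
maximal minor in the columns $J$.

Let $\lambda$ be a Young diagram in the northwest corner of a
$k\times(n-k)$ rectangle. Its \emph{border} $\partial\lambda$ is the
lattice path that separates it from the rest of the rectangle. Number the
steps $1,\dots,n$ from the northeast corner of the rectangle to the
southwest corner, and let $I=I(\lambda)$ be the set of vertical steps. We
write $(i,j)$ for the box in the row of step $i$ and the column of step
$j$. Thus the boxes of $\lambda$ are the pairs $i<j$ with $i\in I$ and
$j\notin I$. Let $q(i,j)$ count the elements of $I$ strictly between $i$
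and $j$.

The \emph{Schubert cell} $\Omega_\lambda$ consists of the points whose
lexicographically first nonzero Pl\"ucker coordinate is $\Delta_I$, that
is, whose reduced row echelon form has pivot columns $I$. These cells
partition $Gr_{k,n}$. If the rows of the echelon form are indexed by $I$,
then its free entries are in the positions $(i,j)\in\lambda$, and they
equal $(-1)^{q(i,j)}X_{ij}$, where
\begin{equation}\label{eq:X}
X_{ij}=\Delta_{(I\setminus\{i\})\cup\{j\}}\big/\Delta_I .
\end{equation}
So the functions $X_b$, for $b\in\lambda$, identify $\Omega_\lambda$ with
$\K^{|\lambda|}$.

\subsection{Removing boxes}
Write $b'\preceq b$ if $b'$ is weakly southeast of $b$, and $b'\prec b$ if
also $b'\ne b$. A \emph{reading order} $b_1,\dots,b_d$ is a linear
extension of this order on $\lambda$. Fix one, and let $\lambda^r$ be the
Young diagram left after removing $b_1,\dots,b_r$. We denote the four
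sides of the box under discussion by $\sN,\sE,\sS,\sW$. Removing $b_r$
changes just two consecutive steps of the border, say those in positions
$h_r$ and $h_r+1$:
\begin{equation}\label{eq:flip}
(\sE,\sS)\ \text{ on }\partial\lambda^{r-1}
\qquad\text{is replaced by}\qquad
(\sN,\sW)\ \text{ on }\partial\lambda^{r}.
\end{equation}
Explicitly, $h_r=n-k+x-y$ if $b_r$ lies in the $x$th row from the top and
the $y$th column from the left. The last $k$ steps of $\partial\lambda^d$
form the left side of the rectangle.

A \emph{segment} is a step of one of the borders $\partial\lambda^r$. A
segment not on $\partial\lambda$ is the north or west side of exactly one
box of $\lambda$. We can therefore define data on all segments, or prove a
statement about them, by starting on $\partial\lambda$ and passing from
$\sE,\sS$ to $\sN,\sW$ at each box. We call this \emph{induction on
boxes}. Data defined in this way do not depend on the reading order.

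\section{The main result: solving for the network}\label{sec:main}

\subsection{Weighted diagrams and their networks}
We recall \cite[Definitions 3.1--3.3]{TW}, writing $z_b$ for the weights
called $a_b$ and $c_b$ there.

\begin{definition}
A \emph{diagram} $D$ of shape $\lambda$ has one of the symbols $+$,
$\circ$ (white stone), $\bullet$ (black stone) in each box. A
\emph{weighting} $z$ of $D$ assigns $z_b\in\K^*$ to each plus, $z_b=0$ to
each white stone, and $z_b\in\K$ to each black stone.
\end{definition}

\begin{definition}
The \emph{network} $N_D$ has a source $i$ just right of each vertical step
$i$ of $\partial\lambda$, a sink $j$ just below each horizontal step $j$,
and a vertex $b$ in each box $b$ holding $+$ or $\bullet$. Each such box
contributes two edges:
\begin{itemize}
\item a horizontal edge of weight $z_b$ into $b$, from the nearest plus to
its right, or from the source of its row if there is no such plus;
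\item a vertical edge of weight $1$ out of $b$, to the nearest plus below
it, or to the sink of its column if there is no such plus.
\end{itemize}
The weight of a directed path is the product of its edge weights. For
$(i,j)\in\lambda$, let $P_{ij}$ be the total weight of the paths from $i$
to $j$. The \emph{weight matrix} $W_D(z)$ has rows
\begin{equation}\label{eq:rows}
e_i+\sum_{j:\,(i,j)\in\lambda}(-1)^{q(i,j)}P_{ij}\,e_j\qquad(i\in I).
\end{equation}
We say that $(D,z)$ \emph{represents} the row span of $W_D(z)$. The
\emph{network component} $\RR_D$ is the set of points represented by
weightings of $D$.
\end{definition}

The matrix $W_D(z)$ is in reduced row echelon form. Hence $(D,z)$
represents $A$ if and only if $A\in\Omega_\lambda$ and $P_b=X_b(A)$ for
all $b\in\lambda$.

\subsection{Go-diagrams}
Let $s_h$ be the transposition $(h,h+1)$. The reading order gives a word
$\bw=s_{h_1}\cdots s_{h_d}$, which is a reduced word for the Grassmannian
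permutation $w$ of $\lambda$. A diagram gives a subexpression $\bv$, in
which the letters at stones are kept and those at pluses are replaced by
$1$. Let $w_r$ and $v_r$ be the products of the first $r$ factors of $\bw$
and $\bv$.

\begin{definition}[\cite{KW}]
A diagram is a \emph{Go-diagram} if, for every $r$, the box $b_r$ holds a
black stone exactly when $v_{r-1}(h_r)>v_{r-1}(h_r+1)$.
\end{definition}

The inequality says that $v_{r-1}s_{h_r}$ is shorter than $v_{r-1}$. So
this is the usual condition: $\bv$ is distinguished, with black stones
where the length drops and white stones where it rises.

Give each segment $\sigma$ a \emph{label} $\ell_\sigma$ by induction on
boxes. Step $t$ of $\partial\lambda$ has label $t$, and
\begin{equation}\label{eq:labels}
(\ell_\sN,\ell_\sW)=
\begin{cases}
(\ell_\sE,\ell_\sS)&\text{at a plus},\\
(\ell_\sS,\ell_\sE)&\text{at a stone}.
\end{cases}
\end{equation}
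By \eqref{eq:flip}, the labels along $\partial\lambda^r$ are
$v_r(1),\dots,v_r(n)$; in particular they are distinct. Thus $D$ is a
Go-diagram if and only if, for every box $b$,
\begin{equation}\label{eq:go}
b\text{ holds a black stone}\iff\ell_\sE>\ell_\sS .
\end{equation}
The right-hand condition depends only on the symbols in the boxes
$b'\prec b$.

\subsection{The parameterization}

\begin{theorem}[{\cite[Theorem 3.16]{TW}}]\label{th:main}
Every point of $Gr_{k,n}$ is represented by exactly one weighted
Go-diagram. In particular $Gr_{k,n}=\bigsqcup_D\RR_D$, the union being
over the Go-diagrams in the $k\times(n-k)$ rectangle. If $D$ has $a$
pluses and $c$ black stones, then $\RR_D$ is locally closed, and
$z\mapsto W_D(z)$ gives an isomorphism $(\K^*)^a\times\K^c\to\RR_D$.
\end{theorem}

The proof rests on one observation.

\begin{lemma}\label{lem:hook}
For each box $b$ of a weighted diagram,
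\[
P_b=H_b\,z_b+Q_b .
\]
Here $H_b\ne0$ is the product of the weights of the pluses to the right of
$b$ in its row, and $Q_b$ is a polynomial in the weights of the boxes
$b'\prec b$, determined by the symbols in those boxes.
\end{lemma}

\begin{proof}
Let $b=(i,j)$. Edges point west or south, so the interior vertices of a
path from $i$ to $j$ lie in boxes $b'\preceq b$. Let $Q_b$ be the total
weight of the paths that have no vertex in $b$. They use only edges
contributed by boxes $b'\prec b$, and the edges contributed by $b'$ are
determined by the symbols weakly southeast of $b'$. So $Q_b$ is as
claimed.

If $b$ holds a white stone, there are no other paths, and $z_b=0$.
Otherwise there is exactly one more. It runs west through all the pluses
to the right of $b$, turns at $b$, and runs south through all the pluses
below $b$. Its weight is $H_bz_b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
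Let $A\in\Omega_\lambda$. By Lemma \ref{lem:hook}, a weighted diagram
represents $A$ if and only if it has shape $\lambda$ and
\begin{equation}\label{eq:solve}
z_b=\frac{X_b(A)-Q_b}{H_b}\qquad\text{for all }b\in\lambda .
\end{equation}
Go through the boxes in reading order. On reaching $b$, the symbols and
weights already chosen determine $z_b$ by \eqref{eq:solve}, and determine
by \eqref{eq:go} whether $b$ must hold a black stone. If it must, any
value of $z_b$ is allowed. If not, exactly one symbol is allowed: a plus
if $z_b\ne0$, and a white stone if $z_b=0$. So there is exactly one way to
continue at each box. This proves existence and uniqueness.

Now fix $D$, and with it the polynomials $H_b$ and $Q_b$. Then
\eqref{eq:solve} recursively defines rational functions $z_b$ on
$\Omega_\lambda$, and the only divisions are by the functions attached to
earlier pluses. Imposing $z_b\ne0$ at the pluses, one after another,
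defines an open set on which every $z_b$ is regular. By \eqref{eq:solve},
$\RR_D$ is the closed subset of this open set on which $z_b=0$ at all
white stones, and the remaining $z_b$ give a regular inverse to the
polynomial map $z\mapsto W_D(z)$.
\end{proof}

\begin{remark}
The proof is the promised algorithm. Its input, the numbers $X_b(A)$, can
be read from the echelon form of a matrix or from the Pl\"ucker
coordinates by \eqref{eq:X}. Note also that the argument works for any
rule that decides from the earlier boxes whether a box is black. The
particular rule \eqref{eq:go} is first needed in Lemma \ref{lem:last}.
\end{remark}

\section{Network components are Deodhar components}\label{sec:deodhar}

\subsection{The Marsh--Rietsch products}
Let $D$ be a diagram. Choose a \emph{parameter} $p=p_b\in\K^*$ for each
plus and $m=m_b\in\K$ for each black stone. For the box $b_r$, put
$h=h_r$, and let $g_r\in\mathrm{SL}_n$ fix $e_t$ for $t\ne h,h+1$ and act
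in the ordered basis $(e_{h+1},e_h)$ by
\begin{equation}\label{eq:blocks}
\begin{pmatrix}1&0\\p&1\end{pmatrix}\text{ for }+,\qquad
\begin{pmatrix}0&-1\\1&0\end{pmatrix}\text{ for }\circ,\qquad
\begin{pmatrix}-m&1\\-1&0\end{pmatrix}\text{ for }\bullet .
\end{equation}
These are the factors $y_h(p)$, $\dot s_h$ and $x_h(m)\dot s_h^{-1}$ of
\cite[Definition 5.1]{MR}, in the conventions of \cite[Section 4]{TW}. Put
\[
g=g_1\cdots g_d,\qquad
\pi_k(g)=\operatorname{span}(ge_{n-k+1},\dots,ge_n)\in Gr_{k,n}.
\]

\begin{definition}\label{def:deodhar}
For a Go-diagram $D$ with subexpression $\bv$, the \emph{Deodhar
component} $\PP_{\bv,\bw}$ is the set of all $\pi_k(g)$ as the parameters
vary.
\end{definition}

This is the definition adopted in \cite{TW}. We check in Remark
\ref{rem:flags} that it agrees with the one by relative positions of
flags.

\subsection{Two relations at each box}\label{sec:relations}
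Fix a weighting $z$ of $D$. For a vertex $x$ of $N_D$, let $f(x)$ be the
vector in $\K^{[n]\setminus I}$ whose $j$th coordinate is the total weight
of the paths from $x$ to the sink $j$. Thus $f(j)=e_j$ at a sink, and
$f(i)=\sum_jP_{ij}e_j$ at a source. Attach a vector $f_\sigma$ to each
segment $\sigma$ as follows.
\begin{itemize}
\item If $\sigma$ is horizontal, $f_\sigma=f(y)$, where $y$ is the first
plus or sink below $\sigma$.
\item If $\sigma$ is vertical, $f_\sigma=\sum z_yf(y)$, summed over the
horizontal edges $x\to y$ that cross $\sigma$.
\end{itemize}
On step $t$ of $\partial\lambda$ we have $f_\sigma=f(t)$. On the left side
of the rectangle we have $f_\sigma=0$, since no edge crosses it.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85,>=stealth]
\begin{scope}
\draw[gray] (-1,-1) rectangle (1,1);
\node[circle,draw,inner sep=1pt] (b) at (0,0) {$+$};
\draw[->] (1.5,0) -- (b);
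\node at (0.65,-0.25) {$z_b$};
\draw[->] (b) -- (-1.5,0);
\draw[->] (b) -- (-1.5,0.55);
\draw[->] (0,1.5) -- (b);
\draw[->] (-0.55,1.5) -- (b);
\draw[->] (b) -- (0,-1.5);
\node at (0.65,1.25) {$\sN$}; \node at (1.25,-0.65) {$\sE$};
\node at (0.65,-1.25) {$\sS$}; \node at (-1.3,-0.65) {$\sW$};
\end{scope}
\begin{scope}[xshift=5.5cm]
\draw[gray] (-1,-1) rectangle (1,1);
\node[circle,fill,inner sep=3pt] (c) at (0,0) {};
\draw[->] (1.5,0) -- (c);
\node at (0.65,-0.25) {$z_b$};
\draw[->] (c) -- (0,-1.5);
\draw[->] (1.5,0.55) -- (-1.5,0.55);
\draw[->] (-0.55,1.5) -- (-0.55,-1.5);
\node at (0.65,1.25) {$\sN$}; \node at (1.25,-0.65) {$\sE$};
\node at (0.65,-1.25) {$\sS$}; \node at (-1.3,-0.65) {$\sW$};
\end{scope}
\end{tikzpicture}
\caption{The network near a plus and near a black stone.}
\label{fig:local}
\end{figure}

\begin{lemma}\label{lem:local}
At a box $b$ we have
\begin{align*}
f_\sN&=f_\sW+f_\sS, & f_\sE&=z_bf_\sN &&\text{if $b$ holds a plus},\\
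f_\sN&=f_\sS, & f_\sE&=f_\sW+z_bf_\sS &&\text{if $b$ holds a stone}.
\end{align*}
\end{lemma}

\begin{proof}
See Figure \ref{fig:local}. At a plus, $f_\sN=f(b)$. No edge passes over a
plus, so the only edge crossing $\sE$ is the horizontal edge into $b$, and
the edges crossing $\sW$ are the horizontal edges out of $b$. The first
fact gives $f_\sE=z_bf(b)$. The second gives $f(b)=f_\sW+f_\sS$, on
sorting the paths from $b$ by their first edge.

At a stone, the first plus or sink below $\sN$ is also the first below
$\sS$. No horizontal edge starts in $b$. So the edges crossing $\sE$ are
those crossing $\sW$, together with the edge into $b$ if the stone is
black. That edge contributes $z_bf(b)=z_bf_\sS$, and $z_b=0$ if the stone
is white.
\end{proof}

\subsection{Comparing the two parameterizations}\label{sec:compare}
Given parameters for $D$, we define vectors $u_\sigma\in\K^n$, scalars
$\gamma_\sigma\in\K^*$ and a weighting $z$ by induction on boxes. On step
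$t$ of $\partial\lambda$ put
\[
u_\sigma=e_t,\qquad
\gamma_\sigma=\varepsilon_t:=(-1)^{|\{i\in I\,:\,i<t\}|},
\]
and at each box $b$ use the following table.
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cc|cc|c}
 & u_\sN & u_\sW & \gamma_\sN & \gamma_\sW & z_b\\ \hline
+ & u_\sE & u_\sS+p\,u_\sE & -\gamma_\sS/p & -\gamma_\sS
  & -\gamma_\sS/(p\,\gamma_\sE)\\
\circ & -u_\sS & u_\sE & -\gamma_\sS & \gamma_\sE & 0\\
\bullet & u_\sS & -u_\sE-m\,u_\sS & \gamma_\sS & -\gamma_\sE
  & -m\,\gamma_\sS/\gamma_\sE
\end{array}
\end{equation}
The rules for $u$ restate \eqref{eq:blocks}. By \eqref{eq:flip}, the
vector on step $t$ of $\partial\lambda^r$ is therefore
$g_1\cdots g_re_t$. In particular, the $k$ vectors $u_\sigma$ on the left
side of the rectangle form a basis of $\pi_k(g)$.

\begin{theorem}[{cf.\ \cite[Theorem 6.6]{TW}}]\label{th:MR}
For every diagram $D$, the table \eqref{eq:table} defines a bijection from
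choices of parameters to weightings, and $\pi_k(g)$ is the row span of
$W_D(z)$.
\end{theorem}

\begin{proof}
The nonzero scalars $\gamma_\sE,\gamma_\sS$ at a box depend only on
earlier parameters. So for any weighting, the last column of the table can
be solved uniquely for $p\in\K^*$ or $m\in\K$, box by box. This gives the
bijection.

Define a linear map $\Phi\colon\K^n\to\K^{[n]\setminus I}$ by
$\Phi(e_t)=\varepsilon_tf(t)$. It is onto, since $\Phi(e_j)=\pm e_j$ for
$j\notin I$, so its kernel has dimension $k$. For $(i,j)\in\lambda$ we
have $(-1)^{q(i,j)}\varepsilon_j=-\varepsilon_i$. Hence $\Phi$ sends the
row \eqref{eq:rows} to
$\varepsilon_i\bigl(f(i)-\sum_jP_{ij}e_j\bigr)=0$, and $\ker\Phi$ is the
row span of $W_D(z)$.

We claim that $\Phi(u_\sigma)=\gamma_\sigma f_\sigma$ for every segment
$\sigma$. This holds on $\partial\lambda$ by definition. Assume it for the
sides $\sE,\sS$ of a box $b$, and apply Lemma \ref{lem:local}.
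\begin{itemize}
\item At a plus,
$\Phi(u_\sN)=\Phi(u_\sE)=\gamma_\sE z_bf_\sN=-(\gamma_\sS/p)f_\sN$, and so
$\Phi(u_\sW)=\gamma_\sS f_\sS-\gamma_\sS f_\sN=-\gamma_\sS f_\sW$.
\item At a white stone, $\Phi(u_\sN)=-\gamma_\sS f_\sN$ and
$\Phi(u_\sW)=\gamma_\sE f_\sW$.
\item At a black stone, $\Phi(u_\sN)=\gamma_\sS f_\sN$. Since
$m\gamma_\sS=-z_b\gamma_\sE$, we also get
$\Phi(u_\sW)=-\gamma_\sE(f_\sE-z_bf_\sS)=-\gamma_\sE f_\sW$.
\end{itemize}
These coefficients are the $\gamma_\sN,\gamma_\sW$ of the table, which
proves the claim.

On the left side of the rectangle $f_\sigma=0$. Therefore
$\pi_k(g)\subseteq\ker\Phi$, and both spaces have dimension $k$.
\end{proof}

Together with Theorem \ref{th:main}, this gives the following.

\begin{corollary}[{\cite[Corollary 6.9]{TW}}]\label{cor:deodhar}
For every Go-diagram $D$ and every reading order,
$\RR_D=\PP_{\bv,\bw}$. In particular, the Deodhar components do not depend
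on the reading order, and they partition $Gr_{k,n}$.
\end{corollary}

\begin{remark}
The recursion for $\gamma$ is easily solved. Let $\kappa_b$ be the product
of $1/p$ over the pluses below $b$ in its column, times $-1$ for each
black stone there. Let $b'$ be the nearest plus to the right of $b$, or
else the source, in which case put $\kappa_{b'}=1$. If $\beta$ black
stones lie between $b$ and $b'$, then
$-\gamma_\sS/\gamma_\sE=(-1)^\beta\kappa_b/\kappa_{b'}$. So the last
column of \eqref{eq:table} is the monomial map $\Psi$ of
\cite[Definition 6.1]{TW}.
\end{remark}

\section{Describing the components by Pl\"ucker coordinates}
\label{sec:plucker}

Throughout this section $D$ is a Go-diagram of shape $\lambda$.

\subsection{Last nonzero entries}

\begin{lemma}\label{lem:last}
For any parameters and any segment $\sigma$, the last nonzero entry of
$u_\sigma$ is in position $\ell_\sigma$.
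\end{lemma}

\begin{proof}
Use induction on boxes, comparing \eqref{eq:table} with
\eqref{eq:labels}. Only the two sums in the table need comment. At a plus,
$\ell_\sE<\ell_\sS$ by \eqref{eq:go}, so $u_\sS+pu_\sE$ ends in position
$\ell_\sS=\ell_\sW$. At a black stone, $\ell_\sE>\ell_\sS$, so
$-u_\sE-mu_\sS$ ends in position $\ell_\sE=\ell_\sW$.
\end{proof}

\begin{remark}\label{rem:flags}
This lemma also reconciles Definition \ref{def:deodhar} with the geometric
definition in \cite[Section 4]{MR}. Let $B^+$ and $B^-$ be the stabilizers
of the flags defined by the ordered bases $(e_n,\dots,e_1)$ and
$(e_1,\dots,e_n)$. Each flag in the Bruhat cell $B^+wB^+/B^+$ is the last
term of a unique sequence $F_0=B^+,F_1,\dots,F_d$ in which $F_{r-1}$ and
$F_r$ have relative position $s_{h_r}$. The geometric component of $\bv$
is defined by the conditions $F_r\in B^-v_rB^+/B^+$ for all $r$.

For the flag $gB^+$ the sequence is $F_r=g_1\cdots g_rB^+$, because the
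lower left entries in \eqref{eq:blocks} are nonzero. By Lemma
\ref{lem:last} it satisfies these conditions. So $\PP_{\bv,\bw}$ lies in
the projection of the geometric component. These projections are disjoint,
as the Bruhat cell maps bijectively to $\Omega_\lambda$, and the sets
$\PP_{\bv,\bw}$ cover $\Omega_\lambda$ by Corollary \ref{cor:deodhar}.
Hence each inclusion is an equality.
\end{remark}

\subsection{The characterization}
Given a box $b$, choose a reading order that begins with the boxes
$b'\preceq b$, so that $b=b_r$ is the last of them. Put
\[
I_b=v_{r-1}w_r^{-1}(I).
\]
This is the set $I_b$ of \cite[Theorem 7.5]{TW}: in the notation used
there, $w_r$ is $w^{\mathrm{in}}$, while $v_{r-1}$ is $v^{\mathrm{in}}$ at
a plus and $v^{\mathrm{in}}s_b$ at a stone.

If all boxes held stones, the labels along $\partial\lambda^r$ would be
$w_r(1),\dots,w_r(n)$, and those on its vertical steps would form the set
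$I$. So $w_r^{-1}(I)$ is the set of positions of the vertical steps of
$\partial\lambda^r$. It follows (compare \cite{Mar}) that \emph{$I_b$ is
the set of labels on the vertical steps of $\partial\lambda^r$, computed
with the symbol in $b$ changed to a plus}. In particular $I_b$ depends
only on $\lambda$ and the symbols in the boxes $b'\prec b$.

The next lemma is the part of \cite[Theorem 5.6]{KW} that we need.

\begin{lemma}\label{lem:minor}
Let $A\in\RR_D$. Then $\Delta_{I_b}(A)\ne0$ if $b$ holds a plus, and
$\Delta_{I_b}(A)=0$ if $b$ holds a white stone.
\end{lemma}

\begin{proof}
Let $b=(i,j)$, and let $(D,z)$ represent $A$. The borders
$\partial\lambda^r$ and $\partial\lambda$ agree outside the steps
$i,\dots,j$, so $I_b$ and $I$ agree outside the interval $[i,j]$. The
columns of $W_D(z)$ indexed by $I\setminus[i,j]$ are unit vectors.
Expanding along them turns $\Delta_{I_b}$, up to sign, into the minor in
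columns $I_b\cap[i,j]$ of the submatrix with rows $I\cap[i,j]$ and columns
$[i,j]$. This submatrix is the weight matrix of the weighted diagram
formed by the boxes $b'\preceq b$, with its border numbered $i,\dots,j$.
That diagram inherits its labels from $D$. So it is a Go-diagram, and the
set it attaches to $b$ is $I_b\cap[i,j]$. We may therefore assume that
$b=(1,n)$ is the northwest corner of the rectangle.

Let $L$ be the set of labels on the left side of the rectangle. By Theorem
\ref{th:MR} and Lemma \ref{lem:last}, $A$ has a basis whose last nonzero
entries lie in the $k$ distinct positions of $L$. Compute minors in this
basis. The minor $\Delta_L$ is nonzero, because it is triangular with
nonzero diagonal after reordering the rows. If the sum of the elements of
$J$ exceeds that of $L$, then every term of $\Delta_J$ has a zero factor.

If $b$ holds a plus, then $I_b=L$. If $b$ holds a white stone, then $I_b$
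is obtained from $L$ by replacing $\ell_\sE$ with $\ell_\sS$, which is
larger by \eqref{eq:go}. The lemma follows.
\end{proof}

\begin{theorem}[{\cite[Theorem 7.8]{TW}}]\label{th:plucker}
A point $A\in Gr_{k,n}$ belongs to $\RR_D$ if and only if
\begin{enumerate}
\item $\Delta_{I(\lambda)}(A)\ne0$, and $\Delta_J(A)=0$ whenever $J$
precedes $I(\lambda)$ lexicographically;
\item $\Delta_{I_b}(A)\ne0$ at every plus $b$ of $D$;
\item $\Delta_{I_b}(A)=0$ at every white stone $b$ of $D$.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition (1) says that $A\in\Omega_\lambda$. So the conditions are
necessary, by Lemma \ref{lem:minor}.

Conversely, suppose they hold. By Theorem \ref{th:main}, $A\in\RR_{D'}$
for a Go-diagram $D'$ of shape $\lambda$. If $D'\ne D$, let $b$ be the
first box in reading order at which they differ. The two diagrams have the
same labels $\ell_\sE,\ell_\sS$ at $b$ and the same set $I_b$. By
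\eqref{eq:go}, a black stone at $b$ in one would force a black stone in
the other. So one has a plus there and the other a white stone. Lemma
\ref{lem:minor} for $D'$ then contradicts (2) or (3).
\end{proof}

\begin{remark}
Theorem \ref{th:plucker} gives a second way to find the diagram of $A$. At
each box that \eqref{eq:go} does not make black, place a plus if
$\Delta_{I_b}(A)\neq0$ and a white stone otherwise. The weights are then
given by \eqref{eq:solve}. The diagram thus depends only on which
Pl\"ucker coordinates of $A$ vanish, which recovers the fact that the
matroid stratification refines the Deodhar decomposition
\cite[Corollary 7.9]{TW}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AG} S. Abenda and P. G. Grinevich, \emph{Edge vectors on plabic
networks in the disk and amalgamation of totally non-negative
Grassmannians}, Adv. Math. \textbf{406} (2022), 108523.

\bibitem{Cas} K. Casteels, \emph{Quantum matrices by paths}, Algebra
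Number Theory \textbf{8} (2014), 1857--1912; see also \emph{Scaffoldings
of totally positive matrices and line insertion}, arXiv:2109.06369.

\bibitem{Cau} G. Cauchon, \emph{Effacement des d\'erivations et spectres
premiers des alg\`ebres quantiques}, J. Algebra \textbf{260} (2003),
476--518.

\bibitem{D1} V. Deodhar, \emph{On some geometric aspects of Bruhat
orderings. I. A finer decomposition of Bruhat cells}, Invent. Math.
\textbf{79} (1985), 499--511.

\bibitem{D2} V. Deodhar, \emph{On some geometric aspects of Bruhat
orderings. II. The parabolic analogue of Kazhdan--Lusztig polynomials},
J. Algebra \textbf{111} (1987), 483--506.

\bibitem{Kar} R. Karpman, \emph{Bridge graphs and Deodhar
parametrizations for positroid varieties}, arXiv:1411.2997.

\bibitem{KW} Y. Kodama and L. Williams, \emph{The Deodhar decomposition of
the Grassmannian and the regularity of KP solitons}, Adv. Math.
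\textbf{244} (2013), 979--1032.

\bibitem{Lam} T. Lam, \emph{Totally nonnegative Grassmannian and Grassmann
polytopes}, arXiv:1506.00603.

\bibitem{Mar} C. Marcott, \emph{Combinatorics of the Deodhar decomposition
of the Grassmannian}, arXiv:1807.09229.

\bibitem{MR} B. Marsh and K. Rietsch, \emph{Parametrizations of flag
varieties}, Represent. Theory \textbf{8} (2004), 212--242.

\bibitem{Pos} A. Postnikov, \emph{Total positivity, Grassmannians, and
networks}, arXiv:math/0609764.

\bibitem{Si} K. Singh, \emph{Parametrizing the Grassmannian using pipe
dreams}, arXiv:2511.07627.

\bibitem{TW} K. Talaska and L. Williams, \emph{Network parametrizations
for the Grassmannian}, Algebra Number Theory \textbf{7} (2013),
2275--2311; arXiv:1210.5433.

\end{thebibliography}

\end{document}
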